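\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[On the emergence of mills]{On the Emergence of Mills in Large Second-Order Self-Propelled Swarms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ self-propelled particles with quadratic attraction: $\ddot r_k=(1-|\dot r_k|^2)\dot r_k-\frac{A^2}{n}\sum_{m=1}^n(r_k-r_m)$, $r_k\in\R^d$. For every coupling strength and every $d\ge2$, we prove that a large disordered swarm organizes itself into a mill. If the initial states are drawn independently from an unbiased, compactly supported density, such as the uniform density on a centered cube of any size, then with probability $1-O(e^{-cn})$ the center of mass comes to rest and every particle converges exponentially to a uniform circular motion about it. For Gaussian data the probability tends to one. In the plane the limit is a double mill, and the exponential bound has the right order: for every coupling strength and all large $n$, a set of initial states of probability at least $e^{-Cn}$ converges neither to a mill nor to a flock. The proof rests on a volume estimate, uniform in $n$, for the total time that particles spend near zero angular momentum.
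\end{abstract}

\maketitle

\section{Introduction}

Swarming models are meant to explain how order arises from disorder. A stability theorem shows that a pattern persists once it has formed, but it does not show that the pattern forms. This paper proves that it does for the parabolic potential model
\begin{equation}\label{model0}
\ddot r_k=(1-|\dot r_k|^2)\dot r_k-A^2(r_k-R),\qquad R=\frac1n\sum_{m=1}^n r_m,
\end{equation}
where $r_k\in\R^d$, $d\ge2$, and $A>0$. Let $a=1/A$. Measuring time and distance in units of $a$, we obtain the form used throughout:
\begin{equation}\label{model}
\ddot r_k=a(1-|\dot r_k|^2)\dot r_k-(r_k-R).
\end{equation}

Simulations of this model and its relatives regularly produce rotating patterns, often with two groups of agents circling in opposite directions \cite{LRC,ES,DCBC,CDP}. Erdmann, Ebeling and Mikhailov \cite{EEM} describe the planar system (\ref{model0}) as having two kinds of attractors, one traveling and one rotating. In their simulations with noise, the two counter-rotating groups have about the same size.

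\begin{definition}\label{DefMill}
A \emph{mill} is a solution $r_k(t)=R_0+e_k\cos t+e_k'\sin t$ of (\ref{model}), where each pair $e_k,e_k'$ is orthonormal and $\sum_ke_k=\sum_ke_k'=0$. A planar mill in which both directions of rotation occur is a \emph{double mill}. A \emph{flock} is a solution $r_k(t)=R_0+te$ with $|e|=1$. A solution \emph{converges} to one of these if the differences of all positions and velocities tend to zero.

A bounded probability density $f(r,v)$ on $\R^d\times\R^d$ is \emph{unbiased} if it is invariant under $(r,v)\mapsto(gr,gv)$ for all $g$ in some subgroup of $O(d)$ that fixes no nonzero vector. If $d=2$, we also require that both signs of $r\wedge v$ have positive probability.
\end{definition}

The symmetry $f(-r,-v)=f(r,v)$ is enough for the invariance condition. Centered Gaussians are unbiased, and so are the uniform densities on centered boxes and balls. The symmetry concerns only the law of the data. A sample has no symmetry, and it need not be close to any pattern.

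\begin{theorem}\label{ThmMain}
Let $d\ge2$ and $a>0$. Draw the initial states $(r_k(0),\dot r_k(0))$ independently from an unbiased density $f$.
\begin{enumerate}
\item If $f$ has compact support, then the solution of (\ref{model}) converges to a mill with probability at least $1-Ce^{-cn}$. The distance to the mill is $O(e^{-ct})$ as $t\to\infty$. The constants $c,C>0$ do not depend on $n$.
\item If $\int e^{\beta(|r|^2+|v|^2)}f<\infty$ for some $\beta>0$, then the same convergence holds with probability tending to one as $n\to\infty$.
\end{enumerate}
In both cases, if $d=2$, the fraction of counterclockwise agents in the limit tends in probability to $\int_{r\wedge v>0}f$.
\end{theorem}

In particular, for every $K$ the basin of the mills fills all but an exponentially small fraction of the cube $[-K,K]^{2dn}$. One might expect that almost all the remaining planar swarms converge to flocks. This is false for every coupling strength.

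\begin{theorem}\label{ThmTrap}
Let $d=2$ and $a>0$. For all large $n$ there is a nonempty open set of initial states whose solutions satisfy
$$0<\limsup_{t\to\infty}|\dot R(t)|<\tfrac12,$$
and hence converge neither to a mill nor to a flock. In the setting of Theorem \ref{ThmMain}(1), this behavior has probability at least $e^{-Cn}$ for large $n$.
\end{theorem}

The closest earlier result is that of Kolon, Medynets and Popovici \cite{KMP}. They proved that planar mills with a single direction of rotation, which they call rotating states, are locally stable, and that nearby solutions converge to such states. They also analyzed the motion when the center of mass is exactly stationary, and that analysis is our starting point. Popovici \cite{Po} proved the local stability of planar flocks for $A=1$, and Medynets and Popovici \cite{MeP} proved that the swarm stays bounded relative to its center. These results concern a fixed $n$ and do not identify the limit of a solution that starts far from a pattern. Theorem \ref{ThmMain} shows that for unbiased planar data the limit is typically a double mill, a state not covered by \cite{KMP}.

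For other potentials, Albi, Balagu\'e, Carrillo and von Brecht \cite{ABCB} studied the linear stability of rings, and Carrillo, Huang and Martin \cite{CHM} proved the local stability of flocks. Carrillo, Kalise, Rossi and Tr\'elat \cite{CKRT} steered arbitrary data to flocks and mills by means of a control. We know of no earlier proof that an uncontrolled finite swarm of this type reaches a mill from disordered data.

The classical mean-field estimates \cite{Do,CCR} deteriorate as time grows, so they do not determine the limit $t\to\infty$ at fixed $n$. For Kuramoto oscillators, Morales and Poyato \cite{MoP} passed from the kinetic equation to random finite systems by showing that the concentration of sufficiently many oscillators persists. In our setting a single agent matters: the solutions in Theorem \ref{ThmTrap} consist of $n-1$ agents turning one way and one agent turning the other way.

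\subsection{The decoupled system and the mean-field flow.}

Put $x_k=r_k-R$, $v_k=\dot r_k$, $y_k=(x_k,v_k)$ and $V=\dot R$. We write $\av{\cdot}$ for the average over $k$, so that $\av x=0$ and $\av v=V$. For $y=(x,v)\in\R^{2d}$ let
$$Jy=(v,-x),\qquad \gamma=a(1-|v|^2),\qquad \ell=x\wedge v,\qquad F(y)=Jy+(0,\gamma v).$$
Every agent solves
\begin{equation}\label{forced}
\dot y=F(y)-(V(t),0).
\end{equation}
Along solutions of (\ref{forced}),
\begin{equation}\label{ident}
\frac{d}{dt}\frac{|y|^2}{2}=\gamma-\frac{\gamma^2}{a}-x\cdot V,\qquad \dot\ell=\gamma\ell-V\wedge v.
\end{equation}
For any two points $y,y'$ we also have
\begin{equation}\label{onesided}
(F(y)-F(y'))\cdot(y-y')=\frac{\gamma+\gamma'}{2}|v-v'|^2-\frac a2\big(|v|^2-|v'|^2\big)^2 .
\end{equation}

Let $\phi_t$ be the flow of the decoupled system $\dot y=F(y)$. Its circular orbits fill the compact manifold
$$\cC=\{(x,v):|x|=|v|=1,\ x\cdot v=0\},$$
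on which $\phi_t=e^{tJ}$ and $|\ell|=1$. This manifold is connected if $d\ge3$. If $d=2$, it has two components $\cC_\pm=\cC\cap\{\ell=\pm1\}$.

\begin{theorem}[{\cite[Theorem 1.3]{KMP}}]\label{ThmDecoupled}
If $\ell(y)\ne0$, then $\phi_t(y)$ approaches $\cC$.
\end{theorem}

\begin{proof}
The argument of \cite{KMP} works in every dimension. By (\ref{ident}), the function $\frac12|y|^2-\log|\ell|$, which is proper on $\{\ell\neq0\}$, has derivative $-\gamma^2/a$. An orbit with $|v|\equiv1$ has $x\cdot v\equiv0$ and then $|x|\equiv1$, so it lies in $\cC$. LaSalle's principle applies.
\end{proof}

Let $f$ be a compactly supported probability measure, and let $(r,v)$ have law $f$. Solve (\ref{forced}) with $y(0)=(r-\E r,v)$ and $V(t)=\E v(t)$, and denote the law of $y(t)$ by $f_t$. This is the solution of the Vlasov equation associated with (\ref{model}), seen from the center of mass. If $f^Z$ is the empirical measure of an initial state $Z=(r_k,v_k)_{k=1}^n$, then $f^Z_t$ is the empirical measure of the $y_k(t)$.

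Let $B_K$ be the closed ball of radius $K$ about $0\in\R^{2d}$, and let $W_1$ be the Wasserstein distance. For $f,g$ supported in $B_K$ and $t\le T$, Gronwall's inequality bounds the supports of $f_t,g_t$ in terms of $K,T$ and gives the standard estimate \cite{Do,CCR}
\begin{equation}\label{dobrushin}
W_1(f_t,g_t)\le C(K,T)\,W_1(f,g).
\end{equation}

\begin{definition}\label{DefND}
Let $\Sigma$ be $\cC$ or, if $d=2$, one of its components. For $p\in\Sigma$ let $P_p$ be the orthogonal projection onto $T_p\Sigma$, and let $P_p^\perp=I-P_p$. A probability measure $\mu$ on $\Sigma$ is \emph{$\nu$-non-degenerate}, where $\nu>0$, if
$$\int P_p\,d\mu\ge\nu I\ \text{ on }\operatorname{span}\Sigma,\qquad \int(xx^T+vv^T)\,d\mu\ge\nu I\ \text{ on }\R^d.$$
Unless stated otherwise, $\Sigma=\cC$, which spans $\R^{2d}$. We say that $f$ is a \emph{milling measure} if $(e^{-tJ})_\#f_t$ converges in $W_1$ to a non-degenerate measure $f_\infty$ on $\cC$.
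\end{definition}

Non-degeneracy is preserved by $e^{tJ}$. Theorem \ref{ThmMain}(1) follows from the next result, which involves neither symmetry nor independence.

\begin{theorem}\label{ThmTransfer}
Let $f$ be a milling measure supported in $B_{K_0}$. For all $M,\varepsilon>0$ there is $\sigma>0$ such that the following holds for every $n$. Outside a set of Lebesgue measure at most $e^{-Mn}$, every initial state $Z\in (B_{K_0})^n$ with $W_1(f^Z,f)<\sigma$ converges to a mill, at an exponential rate independent of $n$, and satisfies
$$\sup_{t\ge0}W_1(f^Z_t,f_t)\le\varepsilon .$$
\end{theorem}

\subsection{An outline of the argument.}

For unbiased data the mean-field flow has $V\equiv0$. By (\ref{dobrushin}), after a fixed time most agents of a large swarm are near $\cC$. At any fixed time, however, a positive fraction of the agents is still near the invariant set $\{\ell=0\}$. We call them stragglers. They shake the center of mass, which in turn acts on them. We must rule out that this feedback sustains itself, or slowly pushes the other agents into a degenerate configuration.

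Section \ref{SecSingle} treats one agent under a small forcing. Section \ref{SecMill} proves convergence near non-degenerate mills, given a bound on the total time for which there are stragglers. Section \ref{SecVolume}, the main step, shows that this bound fails only on a set of very small volume. Section \ref{SecProofs} proves Theorems \ref{ThmTransfer} and \ref{ThmMain}, and Section \ref{SecTrap} proves Theorem \ref{ThmTrap}.

\section{A Single Agent under Small Forcing}\label{SecSingle}

\subsection*{Notation}
The letters $c,C$ and the symbol $O(\cdot)$ refer to positive constants that may depend on $a$, $d$ and previously fixed parameters, but never on $n$. A \emph{$\kappa$-orbit} is a solution of (\ref{forced}), on an interval starting at $0$, with an arbitrary continuous forcing $|V|\le\kappa$. We always take $\kappa\le1$.

\begin{lemma}\label{LemBound}
There are $C$ and $K_*$ such that every $1$-orbit satisfies $|y(t)|\le C(1+|y(0)|)$ for all $t$, and $|y(t)|\le K_*$ for $t\ge C(1+|y(0)|)$.
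\end{lemma}

\begin{proof}
As in \cite{MeP}, we correct the energy with a bounded ramp function. Let $H=\frac12|y|^2+2x\cdot v/\sqrt{1+|x|^2}$. Then $|H-\frac12|y|^2|\le2|y|$, and
$$\dot H\le-a|v|^4+|x|-\frac{2|x|^2}{\sqrt{1+|x|^2}}+C(1+|v|^3)\le C'-|y|.$$
Hence $\dot H\le-\sqrt H$ whenever $H$ is large.
\end{proof}

Let $p=(x_0,v_0)\in\cC$ and $e^{tJ}p=(x(t),v(t))$. The linearization of the decoupled system along this orbit is
\begin{equation}\label{lin1}
\dot w=Jw-2a(m\cdot w)m,\qquad m(t)=(0,v(t)).
\end{equation}
In the rotating frame, $m$ becomes
\begin{equation}\label{mtilde}
\tilde m(t)=e^{-tJ}m(t)=(x_0,0)\sin^2t-(v_0,x_0)\sin t\cos t+(0,v_0)\cos^2t.
\end{equation}
The three vectors on the right form an orthogonal basis of the normal space of $\cC$ at $p$.

\begin{lemma}\label{LemNear}
\begin{enumerate}
\item If $w(0)$ is normal to $\cC$ at $p$, then the solution of (\ref{lin1}) satisfies $|w(t)|\le Ce^{-ct}|w(0)|$.
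\item If $\kappa$ and $\dist(y(0),\Sigma)$ are small enough, every $\kappa$-orbit satisfies
$$\dist(y(t),\Sigma)\le C\big(e^{-ct}\dist(y(0),\Sigma)+\kappa\big).$$
\item Given $K,\rho,\eta>0$, there are $\kappa>0$ and $T_\eta$ such that every $\kappa$-orbit starting in $B_K\cap\{|\ell|\ge\rho\}$ is within $\eta$ of $\cC$ for all $t\ge T_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\tilde w=e^{-tJ}w$ solves $\dot{\tilde w}=-2a(\tilde m\cdot\tilde w)\tilde m$. It stays normal and its norm does not increase. If the norm is constant on $[0,2\pi]$, then $\tilde w$ is constant and orthogonal to every $\tilde m(t)$, so it is zero. By compactness, the period map contracts all normal spaces by a common factor $\theta<1$. This proves (1).

For $h(t)=\dist(y(t),\Sigma)$ we obtain $h(2\pi)\le\theta h(0)+Ch(0)^2+C\kappa$, and iteration gives (2). By (2) and Theorem \ref{ThmDecoupled}, the flow $\phi_t$ attracts the compact set in (3) uniformly to $\cC$. Continuous dependence on the forcing over a fixed time, followed by (2), gives (3).
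\end{proof}

\begin{lemma}\label{LemGrowth}
Given $K$, there are $\kappa,\lambda_0,C>0$ such that every $\kappa$-orbit lying in $B_K\cap\{|\ell|\le\frac12\}$ on $[s,t]$ satisfies $\int_s^t\gamma\ge\lambda_0(t-s)-C$.
\end{lemma}

\begin{proof}
For small $\kappa$, the integral of $\gamma^2$ over any unit subinterval is at least some $c>0$. Otherwise a limit of such orbits would be an unforced orbit with $|v|\equiv1$ and $|\ell|\le\frac12$, whereas unforced orbits of unit speed lie in $\cC$. Now integrate the first identity in (\ref{ident}), taking $K\kappa\le c/(2a)$.
\end{proof}

For $\ell(y)\ne0$, the distance from $\phi_t(y)$ to $\cC$ decays exponentially. Therefore the limit $\Pi(y)=\lim_{t\to\infty}e^{-tJ}\phi_t(y)\in\cC$ exists. If $d=2$, the map $\Pi$ preserves the sign of $\ell$.

\begin{lemma}\label{LemUnbiased}
If $f$ is unbiased, then $\Pi_\#f$ is non-degenerate. If $f$ also has compact support, then it is a milling measure with $f_\infty=\Pi_\#f$.
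\end{lemma}

\begin{proof}
The map $\Pi$ commutes with $O(d)$, which acts transitively on $\cC$. The preimage of a null subset of $\cC$ thus meets each $O(d)$-orbit in a Haar-null set, and is Lebesgue-null by Fubini's theorem. Hence $\Pi_\#f$ is absolutely continuous on $\cC$. It gives positive mass to every component.

If the first matrix in Definition \ref{DefND} annihilates $w$, then $P_pw=0$ on all of $\cC$, by analyticity. So $p\cdot w$ is constant on each component. Since $p$ and $-p=e^{\pi J}p$ lie in the same component, the constant is zero, and $w=0$. If the second matrix annihilates $e$, then likewise $x\cdot e=0$ on $\cC$, and $e=0$.

Finally, the vector $\int\phi_t\,df$ is fixed by the symmetry group of $f$, so it vanishes. Hence $f_t=(\phi_t)_\#f$, and dominated convergence gives the last claim.
\end{proof}

\section{Convergence near Non-Degenerate Mills}\label{SecMill}

\subsection*{Notation}
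Let $h_k=\dist(y_k,\Sigma)$. We measure the distance of a swarm from the mills by its \emph{defect}
$$D=|V|+\av h.$$
The swarm is $\nu$-non-degenerate if, for some choice of nearest points $p_k\in\Sigma$ to the $y_k$, the empirical measure of the $p_k$ is. We use the mean of the $h_k$, and not their root mean square, so that stragglers contribute in proportion to their number.

\begin{proposition}\label{PropContract}
Given $K,\nu>0$, there are $L,\delta_0,C>0$ with the following property. If at time $0$ the swarm is $\nu$-non-degenerate, all $y_k$ lie in $B_K$, and $D(0)\le\delta_0$, then
$$D(L)\le\tfrac14D(0)+C\av{h(0)^2},\qquad D(t)\le CD(0)\ \text{ for }0\le t\le L.$$
\end{proposition}

\begin{proof}
Write $D,h_k$ for the values at time $0$.

\emph{Step 1: a reference mill.} Let $\Pi_0$ be the nearest-point projection onto $\Sigma$, defined near $\Sigma$. Consider the map $b\mapsto\av{\Pi_0(p+b)}$ near the origin of $\operatorname{span}\Sigma$. Its value at $0$ has norm at most $D$, its derivative there is $\av{P_p}\ge\nu I$, and its second derivatives are bounded. By the inverse function theorem it has a zero with $|b|\le CD$. This gives $p_k^*\in\Sigma$ with $\av{p^*}=0$ and $|p_k^*-p_k|\le CD$. The functions $e^{tJ}p_k^*$ form a mill. Let $P_k$, $m_k$, $\tilde m_k$ be the objects associated with $p_k^*$.

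\emph{Step 2: linear decay in the mean square.} Write $w_k=(w_k^x,w_k^v)$. The linearization at this mill acts on $\mathcal H=\{w:\av{w^x}=0\}$, with norm $\|w\|^2=\av{|w|^2}$, and reads
\begin{equation}\label{linn}
\dot w_k=(\mathcal Aw)_k-2a(m_k\cdot w_k)m_k,\qquad(\mathcal Aw)_k=Jw_k-(\av{w^v},0).
\end{equation}
The operator $\mathcal A$ is skew on $\mathcal H$, so
\begin{equation}\label{dissip}
\|w(0)\|^2-\|w(2\pi)\|^2=4a\int_0^{2\pi}\av{(m\cdot w)^2}\,dt.
\end{equation}
Let $\cT=\{w:P_kw_k=w_k\text{ for all }k,\ \av w=0\}$. The solutions starting in $\cT$ are $e^{tJ}w$. Thus the period map has norm at most one and is the identity on $\cT$. It follows that it preserves $\cT^\perp$. We show that it contracts $\cT^\perp$ uniformly in $n$, by the observability argument of Haraux \cite{Ha}.

Write $w\in\mathcal H$ as $w_k=(0,W)+\hat w_k$ with $\av{\hat w}=0$. Then $(e^{t\mathcal A}w)_k=(0,W)+e^{tJ}\hat w_k$. The function $m_k\cdot(0,W)$ has frequency $1$, while $\tilde m_k\cdot\hat w_k$ has frequencies $0$ and $2$, so they are orthogonal on $[0,2\pi]$. By (\ref{mtilde}) and the second non-degeneracy condition,
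$$\int_0^{2\pi}\av{(m\cdot e^{t\mathcal A}w)^2}\,dt\ge c\big(|W|^2+\av{|P^\perp\hat w|^2}\big).$$
The right side is at least $c\dist(w,\cT)^2$. Indeed, the vector with entries $P_k(\hat w_k-b)$ lies in $\cT$ for $b=\av P^{-1}\av{P\hat w}$, and $\av{P\hat w}=-\av{P^\perp\hat w}$.

By Duhamel's formula, $\|w(t)-e^{t\mathcal A}w(0)\|^2\le C\int_0^{2\pi}\av{(m\cdot w)^2}$ on $[0,2\pi]$. Therefore the right side of (\ref{dissip}) is at least $c\dist(w(0),\cT)^2$. We conclude that
\begin{equation}\label{L2decay}
\dist(w(t),e^{tJ}\cT)\le Ce^{-c(t-s)}\|w(s)\|\qquad(t\ge s).
\end{equation}

\emph{Step 3: linear decay in the mean.} Let $w$ solve (\ref{linn}) with $w_k(0)=y_k(0)-p_k^*$. Let $w_k'$ solve the single-agent equation (\ref{lin1}) with $w'_k(0)=P_k^\perp(y_k(0)-p_k)$. Lemma \ref{LemNear}(1) gives $|w_k'(t)|\le Ce^{-ct}h_k$. Since $y_k(0)-p_k$ is normal to $\Sigma$ at $p_k$, we also have $|w_k(0)-w_k'(0)|\le CD$ for every $k$.

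Let $\xi(t)$ be the position component of $\av{w'(t)}$, so that $|\xi|\le CDe^{-ct}$. The vector with entries $w_k-w_k'+(\xi,0)$ lies in $\mathcal H$, has initial norm $O(D)$, and solves (\ref{linn}) with the additional source $(0,\xi)$. Apply (\ref{L2decay}) and Duhamel's formula to it. Elements of $e^{tJ}\cT$ have zero mean and zero normal parts. Hence, if $L$ is a large multiple of $2\pi$,
$$|\av{w^v(L)}|+\av{|P^\perp w(L)|}\le C(1+L)e^{-cL}D\le D/8.$$

\emph{Step 4: the nonlinear terms.} Let $z_k=y_k-e^{tJ}p_k^*$. On $[0,L]$ the agents stay in a fixed ball, and Gronwall's inequality gives $|z_k|\le C(h_k+D)$. This proves the second assertion. The difference $z-w$ solves (\ref{linn}) with sources $O(|z_k|^2)$, so $\av{|z-w|}\le C(\av{h^2}+D^2)$. Finally, $V=\av{z^v}$ and $h_k(L)\le|P_k^\perp z_k(L)|+C|z_k(L)|^2$. Thus $D(L)\le D/8+C\av{h^2}+CD^2$, and we take $\delta_0$ small.
\end{proof}

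In the next proposition the bound $Q$ on the time spent away from $\cC$ need not be small. This is possible because the displacement of the other agents is quadratic in the disturbance.

\begin{proposition}\label{PropConverge}
Given $K,\nu>0$, there are $\eta,c,C>0$ and, for each $\kappa\in(0,1]$, a number $\delta_1>0$ with the following property. Suppose that at time $0$ the swarm is $2\nu$-non-degenerate, all $y_k$ lie in $B_K$, and $D(0)\le\delta^2$. Let $\chi(t)$ be the fraction of agents with $h_k(t)>\eta$, and let $t_*=\inf\{t:|V(t)|\ge\kappa\}$. If
$$\int_0^{t_*}\chi\,dt\le Q\qquad\text{and}\qquad\delta(1+Q)\le\delta_1,$$
then the swarm converges to a mill at the rate $e^{-ct}$, and for all $t$
$$\Xi(t):=\av{|e^{-tJ}y(t)-y(0)|}\le C\delta(1+Q).$$
\end{proposition}

\begin{proof}
Up to time $t_*$ the agents stay in a fixed ball, by Lemma \ref{LemBound}. Apply Proposition \ref{PropContract} with this ball and $\nu$. Since $\av{h^2}\le\eta D+C\chi$, a small choice of $\eta$ gives
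\begin{equation}\label{recursion}
D(t+L)\le\tfrac12D(t)+C\chi(t)
\end{equation}
whenever that proposition applies at time $t$.

Fix a small $\delta_2<\kappa$, and take $\delta_1$ much smaller. Let $t_1\le t_*$ be the first time at which $D+\Xi=\delta_2$. Before $t_1$ the swarm is $\nu$-non-degenerate and (\ref{recursion}) holds. The set $\cG=\{k:h_k(0)\le\delta\}$ omits at most $\delta n$ agents. By Lemma \ref{LemNear}(2), its members stay within $\eta$ of $\cC$, so $\chi\le\delta$. From (\ref{recursion}), and then from Lemma \ref{LemNear}(2) again, we get on $[0,t_1)$
\begin{equation}\label{Dbounds}
D\le C\delta,\qquad\int_0^{t_1}D\,dt\le C(1+Q),\qquad h_k\le C\delta\ \ (k\in\cG).
\end{equation}

For $k\in\cG$ put $p_k=\Pi_0(e^{-tJ}y_k)$, and let $g=-e^{-tJ}(V,0)$. The derivative of $e^{-tJ}y_k$ is $\gamma_ke^{-tJ}(0,v_k)+g$. Here $\gamma_k=O(h_k)$, and $e^{-tJ}(0,v_k)$ is within $h_k$ of a normal vector at $p_k$. The derivative of $\Pi_0$ is $P_{p_k}+O(h_k)$. Hence
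$$\dot p_k=P_{p_k}g+O\big(\delta(h_k+D)\big).$$
Let $\bar p$ and $\bar P$ be the averages of $p_k$ and $P_{p_k}$ over $\cG$. Then
$$\dot{\bar p}=\bar Pg+O(\delta D),\qquad|\bar p|\le C\delta,\qquad\bar P\ge\tfrac\nu2I.$$
The matrices $G_k=P_{p_k}\bar P^{-1}$ are bounded, and $|\dot G_k|\le C(h_k+D)$. The terms linear in $g$ cancel in
$$\frac d{dt}(p_k-G_k\bar p)=O\big(\delta(h_k+D)\big).$$
Integrate, average over $\cG$, and use (\ref{Dbounds}). The agents outside $\cG$ contribute $O(\delta)$ to $\Xi$, so $\Xi\le C\delta(1+Q)$. For small $\delta_1$ we obtain $D+\Xi\le\delta_2/2$. Therefore $t_1=t_*=\infty$.

The function $D$ is Lipschitz and integrable, so it tends to zero. Since $h_k\le nD$, eventually $\chi=0$. Then (\ref{recursion}) shows that $D$ decays like $2^{-t/L}$. The derivatives of $R$ and of $e^{-tJ}y_k$ are bounded by $CnD$, so these functions converge at the same rate. Their limits define a mill.
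\end{proof}

\section{The Time Spent near Zero Angular Momentum}\label{SecVolume}

Given $\rho,\kappa>0$, let
$$t_*=\inf\{t:|V(t)|\ge\kappa\},\qquad\tau_k=\inf\{t:|\ell_k(t)|\ge\rho\}.$$

\begin{theorem}\label{ThmVolume}
Given $K$, there are $\rho,\kappa,\epsilon,c>0$ with the following property. For each $K'$ there is $C$ such that, for all $n$ and $Q$, the set of initial states satisfying
$$y_k(0)\in B_K\ \text{ for all }k,\quad|R(0)|\le K',\quad D(0)\le\epsilon^2,\quad\av{\min(\tau,t_*)}>Q$$
has Lebesgue measure at most $C^ne^{-cQn}$.
\end{theorem}

The statement remains true if $\kappa$ is decreased. It is a version, uniform in the dimension of phase space, of the volume lemma of hyperbolic dynamics \cite{BR}. We compare orbits through boundary value problems, in the manner of Shilnikov \cite{Sh}. The proof has three steps, one for each subsection.
\begin{enumerate}
\item We estimate the difference of two forced orbits in each of the three regions that a straggler can visit.
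\item We attach coordinates to an orbit that expand for as long as $|\ell|$ stays small.
\item We show that the coupling does not destroy this expansion, and count volume.
\end{enumerate}

\subsection{Differences of forced orbits.}

By Lemma \ref{LemBound}, the agents stay in a fixed ball until time $t_*$. We rename its radius $K$, and consider only $\kappa$-orbits in $B_K$. The symbol $\Delta$ denotes the difference of a quantity between two points or two orbits.

The eigenvalues of the linearization of $F$ at $0$ solve $\lambda^2-a\lambda+1=0$, so they have positive real parts. Hence there are $\lambda_1>0$, an inner product $(\cdot,\cdot)_*$, and an open ball $\cN$ about $0$ for this inner product, such that
\begin{equation}\label{source}
(\Delta F,\Delta y)_*\ge\lambda_1|\Delta y|_*^2\quad\text{on }\overline\cN.
\end{equation}
For small $\kappa$, no $\kappa$-orbit enters $\cN$ from outside. With $\lambda_0$ from Lemma \ref{LemGrowth} and $\rho\le\frac12$, put
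$$\lambda=\tfrac12\min(\lambda_0,\lambda_1),\qquad\cS_\rho=\{y\in B_K\setminus\cN:|\ell|\le\rho\}.$$

Let $z=x+iv\in\mathbb C^d$. For $\alpha\in\{1,\dots,d\}$ define
$$b_\alpha=\big(z_\alpha,(\re\bar z_\alpha z_\beta)_{\beta\ne\alpha}\big)\in\R^{d+1},\qquad u_\alpha=(\im\bar z_\alpha z_\beta)_{\beta\ne\alpha}\in\R^{d-1}.$$
These are coordinates on $\{z_\alpha\ne0\}$. They are bi-Lipschitz on the compact set
$$\cK_\alpha=\{y\in B_K\setminus\cN:|z_\alpha|=\max_\beta|z_\beta|\}.$$
The entries of $u_\alpha$ are components of $\ell$. Conversely, $\ell$ is linear in $u_\alpha$, with coefficients smooth in $b_\alpha$. Thus on $\cK_\alpha\cap\cS_\rho$
\begin{equation}\label{chart}
|\Delta y|\le C(|\Delta b_\alpha|+|\Delta\ell|),\qquad|\Delta\ell|\le C(|\Delta u_\alpha|+\rho|\Delta y|).
\end{equation}

\begin{lemma}\label{LemRayleigh}
There is $C_0$ such that, for every $t\ge0$, some constant $C_t$ and all sufficiently small $\rho$ satisfy
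$$|\phi_t(y)-\phi_t(y')|\le C_0|\Delta y|+C_t|\Delta\ell|\qquad\text{for all }y,y'\in\cS_\rho.$$
\end{lemma}

\begin{proof}
On the manifold $\{\ell=0\}\setminus\{0\}$ the orbits are $(\xi e,\dot\xi e)$, with $e$ a constant unit vector. The function $u=\sqrt3\,\dot\xi$ solves the van der Pol equation $\ddot u=\psi\dot u-u$, where $\psi=a(1-u^2)$. By Li\'enard's theorem \cite{Li}, a single cycle attracts all its nonzero solutions.

This cycle is hyperbolic, by an argument of Cherkas \cite{Ch}. The function $G=u^2+\dot u^2-1$ satisfies $\dot G=2\psi\dot u^2=2\psi G+2\psi^2/a$. The first expression shows that $\psi<0$, and hence $G>0$, at some point of the cycle. The second shows that $G\exp(-2\int\psi)$ increases strictly over a period starting there. So the divergence $\psi$ has negative mean. It follows that the derivative of $\phi_t$ along $\{\ell=0\}\setminus\{0\}$ is bounded on compact subsets, uniformly in $t\ge0$.

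If $|\Delta y|$ exceeds a fixed small constant, the claim follows from Lemma \ref{LemBound}. Otherwise $y$ and $y'$ lie in a small neighborhood of one $\cK_\alpha$. Join them by a segment in $b_\alpha$ followed by a segment in $u_\alpha$. Along these segments $|\partial_b\phi_t|\le C+C_t\rho$ and $|\partial_u\phi_t|\le C_t$.
\end{proof}

For two $\kappa$-orbits on $[0,T]$, with possibly different forcings, we use
$$\omega(t)=e^{\lambda(T-t)},\qquad\|g\|_I=\sup_I\omega|g|,\qquad\|g\|=\|g\|_{[0,T]}.$$

\begin{lemma}\label{LemThree}
There are $\rho,\kappa,C>0$ such that the following hold for all $T$ and all $I=[s,t]\subset[0,T]$.
\begin{enumerate}
\item If both orbits lie in $\cN$ on $I$, then $\|\Delta y\|_I\le C\big(\omega(t)|\Delta y(t)|+\|\Delta V\|\big)$.
\item If both lie in $\cS_\rho$ on $I$, in $\cK_\alpha$ at time $s$, and in $\cK_\beta$ at time $t$, then
$$\|\Delta y\|_I\le C\big(\omega(s)|\Delta b_\alpha(s)|+\omega(t)|\Delta u_\beta(t)|+\|\Delta V\|\big).$$
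\item If each has visited $\{|\ell|\ge\rho\}$ by time $s$, then
$$\|\Delta y\|_I\le C\big(\omega(s)|\Delta y(s)|+\|\Delta V\|\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), integrate (\ref{source}) backward from $t$ and use $\lambda<\lambda_1$.

For (2), fix $t_0$ with $C_0+1\le\frac12e^{\lambda t_0}$. The forced time-$t_0$ map differs from $\phi_{t_0}$ by $O(\kappa)$ in $C^1(B_K)$, and it is Lipschitz in the forcing. So for small $\rho,\kappa$ and $[t',t'+t_0]\subset I$, Lemma \ref{LemRayleigh} gives
$$|\Delta y(t'+t_0)|\le\tfrac12e^{\lambda t_0}|\Delta y(t')|+C|\Delta\ell(t')|+C\sup_{[t',t'+t_0]}|\Delta V|.$$
Multiply by $\omega(t'+t_0)$, and use Gronwall's inequality on $I\cap[s,s+t_0]$. We get
$$\|\Delta y\|_I\le C\big(\omega(s)|\Delta y(s)|+\|\Delta\ell\|_I+\|\Delta V\|\big).$$
Next, by (\ref{ident}),
$$\tfrac d{dt}\Delta\ell=\gamma\,\Delta\ell+O\big((\rho+\kappa)|\Delta y|+|\Delta V|\big).$$
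Integrate this backward from $t$. By Lemma \ref{LemGrowth} and $\lambda<\lambda_0$,
$$\|\Delta\ell\|_I\le C\big(\omega(t)|\Delta\ell(t)|+(\rho+\kappa)\|\Delta y\|_I+\|\Delta V\|\big).$$
These constants do not grow as $\rho$ and $\kappa$ decrease. Insert (\ref{chart}) at the two endpoints, and fix $\rho,\kappa$ so small that the terms $(\rho+\kappa)\|\Delta y\|_I$ can be absorbed.

For (3), decrease $\kappa$ so that, by Lemma \ref{LemNear}(3), both orbits have $\gamma\le\lambda/2$ from a bounded time after $s$ onward. Then use (\ref{onesided}) and Gronwall's inequality.
\end{proof}

\subsection{Itineraries and records.}

Let $L>0$ be a time step, to be chosen below. At each step $j=0,1,\dots$ we give a $\kappa$-orbit a symbol.
\begin{itemize}
\item The symbol is $*$ if the orbit has visited $\{|\ell|\ge\rho\}$ by time $jL$.
\item Otherwise, it is $\circ$ if $y(jL)\in\cN$.
\item Otherwise, it is the least index $\alpha$ with $y(jL)\in\cK_\alpha$.
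\end{itemize}
The resulting \emph{itinerary} is a block of $\circ$'s, then a block of indices, then a block of $*$'s. Any block may be empty. If there are indices, let the first be $\alpha$, occurring at step $j_0$. Define the \emph{record} $U(j)\in\R^{2d}$ by
$$U(j)=\begin{cases}y(jL)&\text{if the symbol is }\circ,\\ \big(b_\alpha(y(j_0L)),\,u_\beta(y(jL))\big)&\text{if the symbol is the index }\beta,\\ U(j-1)&\text{if the symbol is }*,\end{cases}$$
with $U(-1)=y(0)$. Some coordinates of $U(j)$ are \emph{inherited} from $U(j-1)$: all of them if the symbol is $*$, the $b$-block if the symbol is an index and $j>j_0$, and none otherwise. A step $j\ge1$ is \emph{active} if its symbol is not $*$. It is a \emph{switch} if $j=j_0$.

\begin{lemma}\label{LemRecord}
Given $\theta>0$, there are $L$ and $C_L\ge1$ with the following property. Suppose that two $\kappa$-orbits have the same itinerary up to step $j\ge1$, and the same inherited coordinates at step $j$. Then, with $T=jL$,
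\begin{align}
\|\Delta y\|&\le C_L\big(|\Delta U(j)|+\|\Delta V\|\big),\label{rec1}\\
|\Delta U(j-1)|&\le\theta\Lambda|\Delta U(j)|+C_L\|\Delta V\|,\label{rec2}
\end{align}
where $\Lambda=C_L$ if step $j$ is a switch, and $\Lambda=1$ otherwise.
\end{lemma}

\begin{proof}
If all symbols are $*$, then $\Delta y(0)=0$ and Lemma \ref{LemThree}(3) gives (\ref{rec1}). Otherwise let $j_1\le j$ be the last step whose symbol is not $*$. If that symbol is $\circ$, apply Lemma \ref{LemThree}(1) on $I=[0,j_1L]$. If it is an index, apply Lemma \ref{LemThree}(2) on $I=[j_0L,j_1L]$.

In both cases the boundary terms are blocks of $\Delta U(j)$. Each block either is inherited, and so vanishes, or is evaluated at time $T$, where $\omega=1$. Hence
\begin{equation}\label{rec3}
\|\Delta y\|_I\le C\big(|\Delta U(j)|+\|\Delta V\|\big),
\end{equation}
with $C$ independent of $L$. Gronwall's inequality extends this bound over the intervals of length $L$ adjacent to $I$, at the cost of a constant depending on $L$. Parts (1) and (3) of Lemma \ref{LemThree} then extend it back to $0$ and forward to $T$. This proves (\ref{rec1}).

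If step $j$ is not active, then $\Delta U(j-1)=0$. If it is a switch, (\ref{rec2}) follows from (\ref{rec1}) after enlarging $C_L$. In the remaining cases $(j-1)L\in I$, and so $|\Delta U(j-1)|\le Ce^{-\lambda L}\|\Delta y\|_I$. For large $L$, (\ref{rec3}) now gives (\ref{rec2}).
\end{proof}

\subsection{The volume count.}

\begin{proof}[Proof of Theorem \ref{ThmVolume}]
Take $\rho,\kappa$ from Lemma \ref{LemThree}, and $L$ from Lemma \ref{LemRecord} with $\theta=1/(8d)$. The set $S=\{k:h_k(0)>\epsilon\}$ has at most $\epsilon n$ elements. For small $\epsilon$ and $\kappa$, Lemma \ref{LemNear}(2) shows that the agents outside $S$ have $\tau_k=0$, and $\gamma_k\le\lambda/2$ until time $t_*$.

Fix the set $S$, the initial states $(r_k,v_k)$ for $k\notin S$, an integer $N\geq1$, and an itinerary up to step $N$ for each $k\in S$. Consider the swarms that satisfy the first three conditions of the theorem, agree with these data, and have $NL<t_*$. We parametrize them by $(y_k(0))_{k\in S}$. This is an affine function of $(r_k,v_k)_{k\in S}$ with determinant $(1-|S|/n)^d\ge2^{-d}$. Let $\Omega$ be any compact set of such parameters. Let $\Omega_j$ be its image under the continuous map $(U_k(j))_{k\in S}$.

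Take two swarms in $\Omega$ and a step $1\le j\le N$. Put $T=jL$ and $X=\max_{k\in S}\|\Delta y_k\|$. Since $\av{\Delta x}=0$, the forcing drops out of the averaged energy identity, and (\ref{onesided}) gives
$$\tfrac d{dt}\av{|\Delta y|^2}\le\lambda\av{|\Delta y|^2}+2a\epsilon X^2\omega^{-2}.$$
For $k\notin S$ we have $\Delta y_k(0)=(-\Delta R(0),0)$, and $\av{\Delta x}=0$ implies $|\Delta R(0)|\le2\epsilon X/\omega(0)$. Thus $\av{|\Delta y|^2}\le C\epsilon X^2\omega^{-2}$ at time $0$. Since $\omega^{-2}$ grows at the rate $2\lambda$, this bound holds on $[0,T]$ with a larger $C$. In particular,
$$\|\Delta V\|\le C\sqrt\epsilon\,X.$$

Suppose now that all inherited coordinates of the two swarms agree at step $j$. Combine the last inequality with (\ref{rec1}) and (\ref{rec2}), and fix $\epsilon$ small in terms of $C_L$. We obtain
\begin{equation}\label{expansion}
\max_{k\in S}|\Delta U_k(j-1)|\le2\theta\max_{k\in S}\Lambda_k|\Delta U_k(j)|.
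\end{equation}

Slice $\Omega_j$ and $\Omega_{j-1}$ by fixing the inherited coordinates. By (\ref{expansion}), each slice of $\Omega_{j-1}$ is obtained from the corresponding slice of $\Omega_j$ by dilating the $k$-th block by $\Lambda_k$, and then applying a map that is $2\theta$-Lipschitz in the norm $\max_k|\cdot|$. In a normed space of dimension $q$, Lebesgue measure is a multiple of Hausdorff measure, so such a map multiplies volume by at most $(2\theta)^q$. Here $q$ is at least the number $m_j$ of agents active at step $j$. If $m_j'$ agents switch at this step, Fubini's theorem gives
$$\vol\Omega_{j-1}\le(2\theta)^{m_j}\,C_L^{2dm_j'}\,\vol\Omega_j.$$
Each agent switches at most once. The records are bounded, and $U_k(0)$ is a bi-Lipschitz function of $y_k(0)$. Therefore
$$\vol\Omega\le C^n(4d)^{-m},\qquad m=m_1+\dots+m_N.$$
By inner regularity, the same bound holds for the whole parameter set. It keeps this form after integration over the initial states of the agents outside $S$, which lie in a fixed ball.

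It remains to sum over the discrete data. We may assume $Q>L$. If $\av{\min(\tau,t_*)}>Q$, then more than $(Q/L-1)n$ pairs $(k,j)$ satisfy $0<jL<\min(\tau_k,t_*)$. So we can choose $N$ such that $NL<t_*$, $m_N\ge1$ and $m\ge(Q/L-1)n$.

For a given $m$, there are at most $2^n$ sets $S$. The lengths of the first two blocks of the itineraries are at most $2n$ nonnegative integers with sum at most $m+n$. They can be chosen in at most $2^{m+3n}$ ways, and they determine $N$. The indices can be chosen in at most $d^{m+n}$ ways. The total measure is thus at most
$$C^n\sum_{m\ge(Q/L-1)n}(2d)^m(4d)^{-m}\le(4C)^n\,2^{-Qn/L}.\qedhere$$
\end{proof}

\section{Convergence of Large Swarms}\label{SecProofs}

The divergence of the vector field of (\ref{model}) in $\R^{2dn}$ is
\begin{equation}\label{div}
an\big(d-(d+2)\av{|v|^2}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmTransfer}]
Let $f_\infty$ be $4\nu$-non-degenerate, with mean $\bar p$. The mean of $f_t$ is $(0,V(t))$, so the position component of $e^{tJ}\bar p$ tends to zero. This forces $\bar p=0$. Hence the defect $D(f_t)=|V|+\int\dist(\cdot,\cC)\,df_t$ tends to zero. The defect is a Lipschitz function of the measure for $W_1$.

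We choose the constants in the following order. First take $T_-$ such that $D(f_t)\le\frac12$ for $t\ge T_-$. By Lemma \ref{LemBound}, there is $K$ such that a swarm starting in $(B_{K_0})^n$ has all $y_k(t)\in B_K$ as long as $|V|\le1$ on $[T_-,t]$. Take $\eta$ from Proposition \ref{PropConverge} and $\rho,\kappa,\epsilon$ from Theorem \ref{ThmVolume}. Decrease $\kappa$ so that Lemma \ref{LemNear}(3) applies. Choose $T_0\ge T_-$ such that $D(f_t)<\frac12\min(\epsilon^2,\kappa)$ for $t\ge T_0$.

At time $T_0$, all swarms from $(B_{K_0})^n$ have $|R|\le K'$ for some $K'$. By (\ref{div}), the time-$T_0$ map has Jacobian at least $e^{-Cn}$ on this set. Hence, for large $Q$, the initial states that are mapped into the set of Theorem \ref{ThmVolume} have measure at most $e^{-Mn}$. This is the exceptional set.

Next choose $\delta$ so that $\delta(1+Q+T_\eta)$ is less than $\delta_1$ and small compared with $\varepsilon$. Choose $T\ge T_0$ so that $D(f_T)<\delta^2/2$, and so that $W_1((e^{-tJ})_\#f_t,f_\infty)$ is small compared with $\nu$ and $\varepsilon$ for $t\ge T$. Finally, use (\ref{dobrushin}) to choose $\sigma$ so that $W_1(f^Z,f)<\sigma$ implies:
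\begin{itemize}
\item $|V|\le1$ on $[T_-,T]$, and $D<\min(\epsilon^2,\kappa)$ on $[T_0,T]$;
\item $D(T)\le\delta^2$, and the swarm is $2\nu$-non-degenerate at time $T$;
\item $W_1(f^Z_t,f_t)\le\varepsilon/3$ for $t\le T$.
\end{itemize}

Let such a $Z$ be non-exceptional, and let $t_*$ be the first time after $T_0$ at which $|V|\ge\kappa$. Then $t_*>T$. Until $t_*$, an agent stays within $\eta$ of $\cC$ once a time $T_\eta$ has passed since it reached $|\ell|\ge\rho$. Thus $\int_T^{t_*}\chi\le Q+T_\eta$. Proposition \ref{PropConverge}, applied from time $T$, gives convergence to a mill. Its bound on $\Xi$ shows that $(e^{-tJ})_\#f_t^Z$ moves by at most $\varepsilon/3$ after time $T$. So does $(e^{-tJ})_\#f_t$, and the uniform estimate follows.
\end{proof}

For unbounded data we compare the swarm with decoupled agents.

\begin{lemma}\label{LemCompare}
Let $Y_k(t)=\phi_t(r_k(0),v_k(0))$. Then
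$$|R(t)|+|V(t)|+\max_k|y_k(t)-Y_k(t)|\le Ce^{(a+1)t}\sup_{[0,t]}|\av Y|.$$
\end{lemma}

\begin{proof}
The pair $(r_k,v_k)$ solves $\dot y=F(y)+(0,R)$. Let $e=\max_k|(r_k,v_k)-Y_k|$, so that $|(R,V)|\le e+|\av Y|$. By (\ref{onesided}) and $\gamma\le a$, we have $e(t)\le\int_0^t\big((a+1)e+|\av Y|\big)$. Apply Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
(1) By Lemma \ref{LemUnbiased}, $f$ is a milling measure. Apply Theorem \ref{ThmTransfer} with $M>1+|\log\|f\|_\infty|$. The exceptional set then has probability at most $e^{-n}$. Hoeffding's inequality, applied to a finite net of $1$-Lipschitz functions, shows that $W_1(f^Z,f)\ge\sigma$ has probability at most $Ce^{-cn}$. Outside these events the swarm converges to a mill, whose empirical measure in the rotating frame is within $\varepsilon$ of $\Pi_\#f$. Since $\varepsilon$ is arbitrary and $\cC_\pm$ are a positive distance apart, the statement about the directions of rotation follows.

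(2) Let $Y(t)=\phi_t(Y(0))$, where $Y(0)$ has density $f$. We first show that
\begin{equation}\label{rate}
\E\dist(Y(t),\cC)=O(t^{-2}).
\end{equation}
After the time $t'=C(1+|Y(0)|)$ the orbit stays in $B_{K_*}$, and $\int_0^{t'}\gamma\ge-\frac12|Y(0)|^2$ by (\ref{ident}). Since $\ell(t)=\ell(0)\exp\int_0^t\gamma$, Lemma \ref{LemGrowth} shows that the orbit reaches $B_{K_*}\cap\{|\ell|\ge\frac12\}$ by the time
$$C\big(1+|Y(0)|^2+\big|\log|\ell(0)|\big|\big).$$
All moments of this time are finite, because $f$ is bounded and has Gaussian tails. From then on the orbit approaches $\cC$ at a uniform exponential rate. Together with Lemma \ref{LemBound}, this proves (\ref{rate}).

Put $T_0=C_1\sqrt{\log n}$ with $C_1$ large, and $T=\log n/(12(a+1))$. Each statement below holds with probability tending to one.

By symmetry and Lemma \ref{LemBound}, $Y(t)$ and $F(Y(t))$ have mean zero and bounded variance. Hence
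\begin{equation}\label{LLN}
\E\sup_{[0,T]}|\av Y|\le\E|\av{Y(0)}|+\int_0^T\E|\av{F(Y)}|\,dt\le C(1+T)n^{-1/2}.
\end{equation}
So the supremum is at most $n^{-1/3}$. By Lemma \ref{LemCompare}, the quantities $R$, $V$ and $y_k-Y_k$ are $O(n^{-1/4})$ on $[0,T]$. Since $\max_k|Y_k(0)|\le C\sqrt{\log n}$, all $y_k$ lie in $B_{K_*+1}$ on $[T_0,T]$. They remain in a fixed ball $B_K$ for as long as $|V|\le1$. Let $\Pi_\#f$ be $4\nu$-non-degenerate, and fix $\eta,\rho,\kappa,\epsilon$ as in the previous proof.

By (\ref{rate}) and Markov's inequality, $D(T_0)\le\epsilon^2$ and $D(T)\le\delta^2$, where $\delta=(\log n)^{-3/4}$. Since $\E|e^{-TJ}Y(T)-\Pi(Y(0))|\to0$, the law of large numbers shows that $(e^{-TJ})_\#f^Z_T\to\Pi_\#f$ in probability. Thus the swarm is $2\nu$-non-degenerate at time $T$.

We have $\av{|y(0)|^2}\le C$ and
$$\tfrac d{dt}\tfrac12\av{|y|^2}=a\av{|v|^2-|v|^4}\le a(1-\av{|v|^2}).$$
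So $\int_0^{T_0}\av{|v|^2}\le CT_0$, and by (\ref{div}) the time-$T_0$ map has Jacobian at least $e^{-CT_0n}$. The initial density is at most $\|f\|_\infty^n$. Therefore the state at time $T_0$ avoids the set of Theorem \ref{ThmVolume} when $Q$ is a large multiple of $T_0$. As before, $\int_T^{t_*}\chi\le Q+T_\eta$. Since $\delta(1+Q+T_\eta)\to0$, Proposition \ref{PropConverge} applies from time $T$. Its bound on $\Xi$ gives the statement about the directions of rotation.
\end{proof}

\begin{remark}
Exact symmetry is not needed. Let $f$ be unbiased and supported in $B_{K_0}$, and let $\Lambda>0$. The proof of part (1) gives convergence to a mill, with probability at least $1-Ce^{-cn}$, for every density $g\le\Lambda$ on $B_{K_0}$ that is close enough to $f$ in $W_1$.
\end{remark}

\begin{remark}
The swarm must be large. Suppose $d\ge2n-1$, and let
$$\Omega=x_1\wedge\dots\wedge x_{n-1}\wedge v_1\wedge\dots\wedge v_n.$$
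Then $\Omega(0)\neq0$ almost surely, and $\dot\Omega=(\sum_k\gamma_k)\Omega$. By (\ref{ident}), $\frac12\sum_k|y_k|^2-\log|\Omega|$ does not increase, so $|\Omega|$ stays bounded away from zero. Since $\Omega=0$ on every mill, convergence to a mill has probability zero.
\end{remark}

\section{Swarms That Neither Mill nor Flock}\label{SecTrap}

In this section $d=2$. We show that a single clockwise agent in a counterclockwise swarm keeps its direction forever. It cannot be balanced by the others, so the center of mass never comes to rest. Since the disturbance does not decay, the other agents may drift toward two antipodal clusters, the degenerate configuration of \cite{KMP}. Most of the proof concerns that case.

\begin{proposition}\label{PropTrap}
Let $\delta>0$ be small enough and $n\ge\delta^{-2}$. Suppose that
$$|V(0)|<\delta^2,\qquad\dist(y_k(0),\cC_+)<\delta^2\ \ (k<n),\qquad\dist(y_n(0),\cC_-)<\delta^2.$$
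Then $|V(t)|<\delta$ for all $t\ge0$, and $V(t)$ does not tend to zero.
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$, and put $z=(x-iv)/2$ and $\zeta=(x+iv)/2$. Then $\cC_+=\{|z|=1,\zeta=0\}$ and $\cC_-=\{z=0,|\zeta|=1\}$. Moreover,
\begin{equation}\label{zeq}
v=i(z-\zeta),\qquad\dot z=iz+\tfrac\gamma2(z-\zeta)-\tfrac12V,\qquad\av z=-\av\zeta=-\tfrac i2V.
\end{equation}

The second assertion follows from the first. If $V\to0$, Lemma \ref{LemNear}(2) gives $\zeta_k\to0$ for $k<n$ and $|\zeta_n|\to1$. Then $|V|=2|\av\zeta|\to2/n$, a contradiction.

To prove the first assertion, suppose that $|V|$ first reaches $\delta$ at a time $t_*$. We work on $[0,t_*]$. By Lemma \ref{LemNear}(2), each agent stays within $O(\delta)$ of its circle. For $k<n$ write $z_k=(1+b_k)e^{i(t+\vartheta_k)}$ with $b_k,\vartheta_k$ real. Then $b_k$, $\zeta_k$, $\gamma_k$ and $\dot\vartheta_k$ are $O(\delta)$. Let $[\,\cdot\,]$ denote the average over $k<n$, and let $D$ be the defect for $\Sigma=\cC_+$. Since $1/n\le\delta^2$,
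\begin{equation}\label{trapbasic}
D=O(\delta),\quad D(0)=O(\delta^2),\quad\av{h^2}=O(\delta^2),\quad|[e^{i\vartheta}]|\le C(D+\delta^2).
\end{equation}
Define $q\ge0$ by
$$q^2=\min_\Theta\,[\sin^2(\vartheta-\Theta)]=\tfrac12\big(1-|[e^{2i\vartheta}]|\big).$$
The function $q$ is $C\delta$-Lipschitz in time, and the swarm is $\frac12q^2$-non-degenerate when $q>0$. We fix a small $q_0\le\frac14$ below, and then take $\delta$ small in terms of $q_0$.

\emph{Step 1: away from degeneracy.} Suppose $q(t)\ge q_0$. Then $q\ge q_0/2$ on the interval $I_t=[\max(0,t-cq_0/\delta),t]$. There Proposition \ref{PropContract} gives $D(s+L)\le\frac14D(s)+C\delta^2$, with constants depending on $q_0$. Either $I_t$ has length $cq_0/\delta$, or it starts at time $0$. In both cases (\ref{trapbasic}) yields
\begin{equation}\label{claimA}
D(t)\le C(q_0)\delta^2\qquad\text{whenever }q(t)\ge q_0.
\end{equation}

\emph{Step 2: near degeneracy.} The constants in this step do not depend on $q_0$. On an interval where $q\le2q_0$, choose a smooth function $\Theta$ with $[e^{2i\vartheta}]=(1-2q^2)e^{2i\Theta}$. Put
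$$\psi_k=\vartheta_k-\Theta,\qquad M=[\cos\psi],\qquad g=g_1+ig_2=-\tfrac12Ve^{-i(t+\Theta)}.$$
Then $[\sin\psi\cos\psi]=0$ and $[\sin^2\psi]=q^2$. By (\ref{zeq}),
\begin{equation}\label{phase}
\dot\vartheta_k=g_2\cos\psi_k-g_1\sin\psi_k+O(\delta^2).
\end{equation}
With (\ref{trapbasic}), this gives $[\dot\vartheta]=O(\delta^2)$. Differentiating $[\sin2\psi]=0$, we get $(1-2q^2)\dot\Theta=[\dot\vartheta]-2[\dot\vartheta\sin^2\psi]$. Since $|[\sin\psi]|\le\min(q,C\delta)$, it follows that
\begin{equation}\label{Mdot}
\dot\Theta=O(\delta^2+q^2\delta),\qquad\dot M=g_1q^2+O(q\delta^2).
\end{equation}

We next find an equation for $g$. In this paragraph, $\simeq$ denotes equality up to $O(q_0\delta)$. From $\dot V=\av{\gamma v}$ we get
$$\dot g\simeq-ig-\tfrac i2[\gamma e^{i\psi}]\simeq-ig-\tfrac i2[\gamma\cos\psi].$$
With $\hat\zeta_k=\zeta_ke^{-i(t+\Theta)}$, we have $\gamma_k\simeq-2a\big(b_k-\re(\hat\zeta_ke^{-i\psi_k})\big)$. Hence
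$$[\gamma\cos\psi]\simeq-2a\big([b\cos\psi]-\re[\hat\zeta]\big).$$
The last identity in (\ref{zeq}) gives $M+[b\cos\psi]\simeq-g_2$ and $\re[\hat\zeta]\simeq g_2$. Therefore
$$\tfrac d{dt}(g_1+aM)\simeq g_2,\qquad\dot g_2\simeq-(g_1+aM)-2ag_2.$$
This is a damped linear oscillator with a forcing of size $O(q_0\delta)$. Its characteristic polynomial $\lambda^2+2a\lambda+1$ also appears in the linearization of \cite{KMP}.

If $q(t)\le q_0$, then $q\le2q_0$ on $I_t$. The oscillator has size $O(\delta)$ throughout, and size $O(\delta^2)$ at time $0$ if $0\in I_t$. Integrating over $I_t$, and fixing $q_0$ small, we obtain
\begin{equation}\label{claimB}
|g_1+aM|+|g_2|\le Cq_0\delta\le\delta/40\qquad\text{whenever }q\le q_0.
\end{equation}

\emph{Step 3: the imbalance cannot grow.} By (\ref{claimA}), $q(t_*)<q_0$. Since $|g(t_*)|=\delta/2$, (\ref{claimB}) gives $a|M(t_*)|\ge\delta/4$. Replacing $\Theta$ by $\Theta+\pi$ if necessary, we may assume $M(t_*)>0$. At the left end of the component of $\{q<q_0\}$ containing $t_*$, we have $|M|\le C(q_0)\delta^2$, by (\ref{trapbasic}) and (\ref{claimA}). So this component contains a time $t_1$ such that $aM(t_1)=\delta/8$ and $aM\ge\delta/8$ on $[t_1,t_*]$. On that interval $g_1\le-\delta/10$, which has two consequences.

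First, by (\ref{Mdot}), there is $C_2$ such that $\dot M\le0$ whenever $q\ge C_2\delta$.

Second, when $\cos\psi_k=0$, equations (\ref{phase}) and (\ref{Mdot}) give
$$\tfrac d{dt}\cos\psi_k=g_1+O(\delta^2+q_0^2\delta)<0,$$
provided $q_0$ was chosen small enough. Thus $\mu=[\operatorname{sign}\cos\psi]$ does not increase. Also $|M-\mu|\le[1-|\cos\psi|]\le q^2$.

If $q>C_2\delta$ on all of $[t_1,t_*]$, then $M(t_*)\le M(t_1)$. Otherwise let $t_2$ and $t_3$ be the first and last times in this interval with $q\le C_2\delta$. Then
\begin{align*}
M(t_*)\le M(t_3)&\le\mu(t_3)+C_2^2\delta^2\le\mu(t_2)+C_2^2\delta^2\\
&\le M(t_2)+2C_2^2\delta^2\le M(t_1)+2C_2^2\delta^2.
\end{align*}
For small $\delta$, both cases contradict $a\big(M(t_*)-M(t_1)\big)\ge\delta/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTrap}]
Fix $\delta<\frac12$ as in Proposition \ref{PropTrap}. Let $f$ be unbiased with compact support. A subgroup of $O(2)$ that fixes no nonzero vector contains a nontrivial rotation. Choose $\rho>0$ so that both sets $\{\pm\,r\wedge v\ge\rho\}$ have positive probability, and let $f_\pm$ be $f$ conditioned on them. Rotations preserve these sets, so $\int\phi_t\,df_\pm=0$ for all $t$. Choose $T$ so that $\phi_T$ maps the support of $f_\pm$ to within $\delta^2/2$ of $\cC_\pm$.

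With probability at least $e^{-Cn}$, the first $n-1$ agents start in $\{r\wedge v\ge\rho\}$ and the last one starts in $\{r\wedge v\le-\rho\}$. Conditioned on this event, the agents are independent with laws $f_\pm$, and (\ref{LLN}) holds. By Lemma \ref{LemCompare}, the hypotheses of Proposition \ref{PropTrap} are satisfied at time $T$ with conditional probability tending to one. This proves the lower bound. It also shows that the open set defined by those hypotheses is nonempty for all large $n$.
\end{proof}

\end{document}
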